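# NASH EQUILIBRIA OF LINEAR–QUADRATIC STOCHASTIC DIFFERENTIAL GAMES—A SHARP THRESHOLD FOR UNIQUENESS

Claude

*Autonomous unpublished manuscript*

We study whether nondegenerate noise makes the linear feedback the only closed-loop Nash equilibrium of a finite horizon linear–quadratic game, as it does in discrete time. For games in which each player steers one block of the state, we show that the answer depends on the exponential moments of the normalized control energy, and that the critical order is $1/8$. Above this order every equilibrium is linear. Below it a folk theorem holds whenever each player's cost can be affected by an opponent: there is a continuum of subgame perfect equilibria, and their costs fill the whole feasible set as the noise vanishes. In particular, uniqueness fails among square-integrable strategies.

**1. Introduction.** Since the work of Starr and Ho [17], linear–quadratic (LQ for short) games have been the basic solvable model of nonzero-sum differential game theory. A system of Riccati equations yields an equilibrium in linear feedback form, and applications treat it as the prediction of the model. We refer to [4] and [18] for the general theory. Whether there are other equilibria is an old question.

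Başar [2, 3] showed that a deterministic LQ game can have uncountably many equilibria when the players remember the past of the state. He also showed that in discrete time nondegenerate additive noise removes this "informational nonuniqueness," leaving only the linear feedback (see also [4], Chapter 6). The proof is a backward induction from the last period, which is unavailable in continuous time. There, the uniqueness results we know restrict the strategies in advance, for example to affine ones [3] or, without noise, to analytic feedbacks [15]. Uniqueness among Markovian strategies is treated in [7], Section 6.3.1, and Lacker and Soret [13] expect it for their LQ network game. For other terminal data, quadratic systems of backward SDEs can have several solutions (Frei [11]), and Wang [19] recently found two-player games with a continuum of equilibria for suitable three-valued payoffs. As far as we know, uniqueness for stochastic LQ games among all closed-loop strategies of finite cost has remained open.

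We settle this question for the dynamics $dX=(AX+\alpha)\,dt+\sigma\,dW$, where each player chooses one block of $\alpha$. The deciding quantity is
$$E\exp\Big\{\frac{\lambda}{\sigma^2}\int|\alpha_t|^2dt\Big\}.$$
Suppose that each player's cost can be affected by some opponent. Then for every $\lambda<1/8$ there is a continuum of equilibria for which this moment is finite (Theorem 4.1). Every continuous path issued from the initial state is approximately an equilibrium outcome. Every interior feasible cost vector is an equilibrium cost vector for small $\sigma$, with no individual rationality constraint. The hypothesis on the costs is necessary (Corollary 4.2). On the other hand, if the moment is finite for some $\lambda>1/8$, even just locally in time, then the equilibrium is the linear one (Theorem 5.2).

Our construction runs the continuation costs forward in time and steers them to the terminal costs. This device is familiar from repeated games [1, 16] and from forward–backward SDEs [14]. We use infinitely many stages of shrinking length, in the spirit of Bernheim and Dasgupta [5], and specify the strategies through their densities, following Föllmer [10]. The main difficulty is that the noise hides every deviation, so all punishments occur with positive probability in equilibrium. They must be strong enough to deter, rare enough to keep the exponential moment finite, and must terminate even if a player ignores them. The resulting strategies depend on the past. We do not decide the borderline case $\lambda=1/8$, nor whether nonlinear Markovian equilibria exist below it.

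Section 2 sets up the game. Section 3 contains the construction near the terminal time, and Section 4 derives the folk theorem from it. Uniqueness is proved in Section 5.

**2. Preliminaries.** Let $N\ge2$, $d\ge1$ and $T,\sigma>0$. For $x=(x^1,\dots,x^N)\in\mathbb R^{Nd}$, let $\Pi_j$ be the projection onto the $j$th block. We identify $x^j$ with $\Pi_jx$ and write $x^{-j}=x-x^j$. The sup-norm of a path is denoted by $\|\cdot\|$.

A. THE GAME. Fix $x_0\in\mathbb R^{Nd}$, a square matrix $A$, and symmetric nonnegative definite matrices $Q_i,G_i$. Put
$$f_i(x)=\tfrac12x\cdot Q_ix,\qquad g_i(x)=\tfrac12x\cdot G_ix,\qquad [\chi]_i=\Big(\int_0^Tf_i(\chi_t)\,dt+g_i(\chi_T)\Big)^{1/2}.$$
Note that $[\cdot]_i$ is a seminorm on continuous paths.

Let $\omega$ be the canonical process on $C([0,T];\mathbb R^{Nd})$, $\mathbb W$ the Wiener measure, and $\{\mathcal F_t\}$ the augmented canonical filtration. Define
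$$X_t=e^{tA}x_0+\sigma\Lambda\omega(t),\qquad \Lambda w(t)=\int_0^te^{(t-s)A}dw_s=w_t+\int_0^tAe^{(t-s)A}w_s\,ds .$$
The processes $X$ and $\omega$ generate the same filtration. A *strategy* is a progressively measurable $\mathbb R^d$-valued process that is square integrable in time, $\mathbb W$-a.s. For a profile $\alpha=(\alpha^1,\dots,\alpha^N)$ of strategies we denote
$$\mathcal E_{s,t}(\alpha)=\exp\Big\{\frac1\sigma\int_s^t\alpha\cdot d\omega-\frac1{2\sigma^2}\int_s^t|\alpha|^2du\Big\}.$$
The profile is *admissible* if $d\mathbb P^\alpha=\mathcal E_{0,T}(\alpha)\,d\mathbb W$ is a probability measure. In that case
$$dX_t=(AX_t+\alpha_t)\,dt+\sigma\,dW_t$$
for a $\mathbb P^\alpha$-Brownian motion $W$, and the cost of player $i$ is
$$J_i(\alpha)=E^\alpha\Big\{\frac12\int_0^T|\alpha^i_t|^2dt+[X]_i^2\Big\}.$$

DEFINITION 2.1. An *equilibrium* is an admissible profile $\alpha$ with finite costs such that $J_i(\alpha)\le J_i(\beta,\alpha^{-i})$ for all $i$ and all strategies $\beta$ for which $(\beta,\alpha^{-i})$ is admissible. It is *robust* if $(\beta,\alpha^{-i})$ is admissible whenever $\int_0^T|\beta|^2dt$ is bounded.

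REMARK 2.2. (i) Since $\mathbb P^\alpha$ is equivalent to $\mathbb W$, no histories are off the equilibrium path. A deviation that is profitable after a stopping time, on an event of positive probability, can be used on that event alone. Hence every equilibrium is subgame perfect, up to null sets.

(ii) Robustness ensures that deviations are not excluded by an explosive reaction of the opponents. By Novikov's criterion, it suffices that each $(0,\alpha^{-i})$ be admissible.

DEFINITION 2.3. For $\lambda>0$, let $\mathcal A_\lambda$ be the set of admissible profiles for which there is a partition $0=s_0<\dots<s_n=T$ with
$$E^\alpha\exp\Big\{\frac\lambda{\sigma^2}\int_{s_{l-1}}^{s_l}|\alpha_t|^2dt\Big\}<\infty,\qquad l=1,\dots,n.$$

A profile with $|\alpha_t|\le C(1+\sup_{s\le t}|X_s|)$ is admissible ([12], Corollary 3.5.16). It belongs to every $\mathcal A_\lambda$, because $\|X\|\le C(1+\|W\|)$ by Gronwall's inequality.

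Dividing $X$, $x_0$ and $\alpha$ by $\sigma$ divides the costs by $\sigma^2$ and reduces the game to the case $\sigma=1$. We assume $\sigma=1$ in the rest of this section, in Section 3, and in the proofs of Section 5.

B. STRATEGIES GIVEN BY DENSITIES. Fix $s<t$, and let $w^j$ be the path of increments of $\omega^j$ on $[s,t]$. For a function $\phi$ of the past $\omega|_{[0,s]}$ and of $w^j$, we write $\int\phi\,d\mathbb W$ for its Wiener integral in $w^j$, with the past frozen. A positive such function $L$ with $\int L\,d\mathbb W=1$ is called a *kernel for player $j$*. By martingale representation, $L=\mathcal E_{s,t}(\alpha^j)$ for a process $\alpha^j$ depending only on the past and on $w^j$. We call it the *drift of $L$*. It satisfies the entropy identity [10]
$$\int\Big(\frac12\int_s^t|\alpha^j|^2du\Big)L\,d\mathbb W=\int L\log L\,d\mathbb W.\tag{2.1}$$

The following lemma is standard; part (ii) is the easy half of the formula of Boué and Dupuis [6].

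LEMMA 2.4. *Let $\alpha$ be admissible, and write $E_s=E^\alpha\{\cdot|\mathcal F_s\}$.*

(i) *If $\alpha^j$ is the drift of a kernel $L$ on $[s,t]$, then the conditional law of $w^j$ given $\mathcal F_s$ is $L\,d\mathbb W$, whatever the other strategies are.*

(ii) *Suppose $E^\alpha\int_s^t|\alpha^j|^2du<\infty$. Let $\Phi$ be a function of the past and of $w^j$, bounded below for each fixed past. Then*
$$E_s\Big\{\frac12\int_s^t|\alpha^j|^2du+\Phi\Big\}\ge-\log\int e^{-\Phi}d\mathbb W .$$

PROOF. Let $\phi\ge0$ be a function of the past and of $w^j$ with $\int\phi\,d\mathbb W<\infty$. The process $E^{\mathbb W}\{\phi|\mathcal F_u\}$, $u\in[s,t]$, is a stochastic integral against $\omega^j$. Its product with $\mathcal E_{s,u}(\alpha^{-j})$ is therefore a nonnegative local martingale under $\mathbb W$. Hence
$$E_s\{\phi/\mathcal E_{s,t}(\alpha^j)\}=E^{\mathbb W}\{\phi\,\mathcal E_{s,t}(\alpha^{-j})|\mathcal F_s\}\le\int\phi\,d\mathbb W.$$
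For (i), take $\phi=L1_\Gamma$ and $\phi=L1_{\Gamma^c}$. For (ii), take $\phi=e^{-\Phi}$ and apply Jensen's inequality, noting that $E_s\log\mathcal E_{s,t}(\alpha^j)=\frac12E_s\int_s^t|\alpha^j|^2du$. □

Our existence results use the following assumption, which says that every player's cost can be affected by an opponent.

(H) For each $i$ there are $j\ne i$ and an integer $l\ge0$ such that $(Q_i+G_i)A^l\Pi_j\ne0$.

**3. Existence: play near the terminal time.** In this section and the next, $C$ denotes a constant depending only on $N,d,T,A,Q_i,G_i$, which may change from line to line.

We begin with the kernel from which all others are built. Consider an interval of length $\ell$, a number $\kappa>0$, and a smooth $\mathbb R^d$-valued *target* $\eta$ that starts at $0$ and has compactly supported derivative. Set $z=\int e^{-\kappa\|w\|^2}d\mathbb W$ and
$$D(w)=z^{-1}\exp\Big\{\frac12\int|\dot\eta|^2dt+\int\dot\eta\cdot d(w-\eta)-\kappa\|w-\eta\|^2\Big\}.\tag{3.1}$$
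By the Cameron–Martin theorem, under $D\,d\mathbb W$ the path $w-\eta$ has law $z^{-1}e^{-\kappa\|\cdot\|^2}d\mathbb W$. This density decreases with the norm, so $r=\|w-\eta\|$ is stochastically dominated by the sup-norm of Brownian motion. Let $m$ be the mean of $r^2$. Doob's inequality, Jensen's inequality and integration by parts give
$$m\le4d\ell,\qquad0\le-\log z\le4d\kappa\ell,\qquad\Big|\int\dot\eta\cdot d(w-\eta)\Big|\le r\int|\ddot\eta|\,dt.\tag{3.2}$$
In particular, $D$ is bounded.

We also need a functional $\theta(w)$ that is uniform on $[0,1]$ and independent of $\|w\|$ under $\mathbb W$. To obtain it, order the excursions of the first coordinate of $w$ by decreasing length, and use their signs as binary digits. When $\eta=0$, $\theta$ has the same two properties under $D\,d\mathbb W$.

The next theorem says that any continuation costs lying slightly above the terminal costs can be delivered in equilibrium during a short final period.

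THEOREM 3.1. *Assume* (H), *and let $q\ge1$. There is $\delta^*\in(0,1)$, independent of $x_0$, with the following property. Let $0<\delta\le\delta^*$, $t_0=T-\delta^4$ and $\xi_0=e^{(T-t_0)A}X_{t_0}$. For each $i$, let $y_i\in\mathbb R$, let $L^i$ be a bounded kernel for player $i$ on $[0,t_0]$, and let $\Psi^i=\sum_{j\ne i}\Psi^{ij}(\omega^j|_{[0,t_0]})$, where $\Psi^{ij}$ has mean zero under $L^jd\mathbb W$. Suppose that*
$$Y^i_0:=y_i-\int_0^{t_0}f_i(X_t)\,dt-\log L^i+\Psi^i\ \ge\ g_i(\xi_0)+\delta(1+|\xi_0|^2),\qquad 1\le i\le N,\tag{3.3}$$
$$E^{\mathbb W}\Big\{\exp\Big(q\sum_i\Psi^i+|\xi_0|^2\Big)\prod_jL^j\Big\}<\infty.\tag{3.4}$$
*Then there is a robust equilibrium $\alpha$, given on $[0,t_0]$ by the drifts of the $L^i$, such that $J_i(\alpha)=y_i$ for all $i$ and*
$$E^\alpha\{\mathcal E_{0,T}(\alpha)^q\}<\infty,\qquad\mathbb P^\alpha\Big\{\sup_{t\ge t_0}|\omega_t-\omega_{t_0}|>\delta\Big\}\le C\delta.\tag{3.5}$$

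PROOF. The construction uses a number $p\in(0,\frac12]$, which will be fixed in Step 7.

*Step* 1 (*Stages and targets*). We shall choose $\delta_0=\delta>\delta_1>\cdots$, and set
$$t_k=T-\delta_k^4,\qquad\kappa_k=\delta_k^{-2}.$$
*Stage $k$* is the interval $[t_k,t_{k+1}]$, and *round $n$* consists of the stages $3n$, $3n+1$ and $3n+2$.

Given an open interval $I\subset(0,T)$, consider the vector space of smooth $\eta:[0,T]\to\mathbb R^{Nd}$ with $\eta_0=0$ and $\dot\eta$ compactly supported in $I$. For each $i$, the condition $[\Lambda\eta^{-i}]_i=0$ defines a subspace, and it implies $(Q_i+G_i)\Lambda\eta^{-i}(T)=0$. If this subspace were the whole space, then $(Q_i+G_i)e^{(T-s)A}\Pi_j=0$ for all $s\in I$ and $j\neq i$. By analyticity this contradicts (H). So some $\eta$ lies outside all $N$ subspaces.

Thus, once $t_{3n+1}$ is chosen, scaling gives such a path $\bar\eta_n$, for $I=(t_{3n+1},\frac12(t_{3n+1}+T))$, with
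$$h^i_n:=[\Lambda\bar\eta_n^{-i}]_i\ge2^n+2\sum_{l<n}h^i_l,\qquad1\le i\le N.\tag{3.6}$$
We choose the $\delta_k$, $k\ge1$, successively so that
$$\delta_k\le\frac{\delta_{k-1}}4,\qquad\delta_k\Big(\sum_{n:\,3n+1<k}\|\bar\eta_n\|\Big)^2\le2^{-k}.\tag{3.7}$$
Then $\bar\eta_n$ moves only during stage $3n+1$.

Let $w_k(t)=\omega_{(t\vee t_k)\wedge t_{k+1}}-\omega_{t_k}$. The target $\eta_k$ of stage $k$ will be $\mathcal F_{t_k}$-measurable. It will be $0$, except that it may be $\bar\eta_n$ when $k=3n+1$. Let $D^j_k$, $z_k$, $m_k$ be the objects in (3.1) and (3.2) for stage $k$, with parameter $\kappa_k$ and target $\eta^j_k$. Put
$$r^j_k=\|w^j_k-\eta^j_k\|,\qquad r_k^2=\sum_j(r^j_k)^2,\qquad\xi_k=e^{(T-t_k)A}X_{t_k},\qquad\psi^i_k=g_i(\xi_k)+\delta_k(1+|\xi_k|^2),$$
and
$$s^i_k=\psi^i_k-\psi^i_{k+1}-\int_{t_k}^{t_{k+1}}f_i(X_t)\,dt-\log D^i_k+\kappa_k\sum_{j\ne i}\big((r^j_k)^2-m_k\big).$$

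We claim that, if $\delta^*$ is small, there are deterministic constants $B_n\ge0$ such that in round $n$
$$\frac{\delta_k}2-B_n1_{\{\eta_k\ne0\}}\le s^i_k\le\rho_k+B_n1_{\{\eta_k\ne0\}},\qquad\rho_k:=2\delta_k(1+|\xi_k|^2)+2\kappa_kr_k^2.\tag{3.8}$$
Indeed, $\xi_{k+1}=\xi_k+\Lambda w_k(T)$, and $X_t=e^{(t-T)A}\xi_k+\Lambda w_k(t)$ during the stage. Hence
$$|g_i(\xi_{k+1})-g_i(\xi_k)|\le\frac{\delta_k}4|\xi_k|^2+\frac C{\delta_k}\|w_k\|^2,\qquad\int_{t_k}^{t_{k+1}}f_i\,dt\le C\delta_k^4(|\xi_k|^2+\|w_k\|^2).$$
Since $\delta_{k+1}\le\delta_k/4$, for small $\delta^*$ it follows that
$$\frac34\delta_k-\frac C{\delta_k}\|w_k\|^2\le\psi^i_k-\psi^i_{k+1}-\int_{t_k}^{t_{k+1}}f_i\,dt\le2\delta_k(1+|\xi_k|^2)+\frac C{\delta_k}\|w_k\|^2,$$
and that $C\delta_k^{-1}\|w_k\|^2\le\frac12\kappa_k(r_k^2+\|\eta_k\|^2)$. The remaining terms of $s^i_k$ add up to
$$\kappa_kr_k^2+\big(\log z_k-(N-1)\kappa_km_k\big)-\frac12\int|\dot\eta^i_k|^2dt-\int\dot\eta^i_k\cdot d(w^i_k-\eta^i_k).$$
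By (3.2), the bracket lies in $[-4dN\delta_k^2,0]\subset[-\delta_k/4,0]$. The last integral is at most $\frac12\kappa_kr_k^2+(\int|\ddot\eta_k|\,dt)^2$ in absolute value. This proves (3.8).

Finally, we choose $M_n\ge1$ so large that
$$B_n\le pM_n,\qquad N(1+B_n)e^{B_n-M_n/2}\le\delta_{3n}/2.\tag{3.9}$$

*Step* 2 (*The strategies*). We define recursively kernels $L^i_k$, transfers $\Xi^i_k$, and promised continuation costs
$$Y^i_{k+1}=Y^i_k-\int_{t_k}^{t_{k+1}}f_i\,dt-\log L^i_k+\Psi^i_k,\qquad\Psi^i_k=\kappa_k\sum_{j\ne i}\big((r^j_k)^2-m_k\big)+\Xi^i_k.\tag{3.10}$$
We call $U^i_k=Y^i_k-\psi^i_k$ the *debt* of player $i$. By (3.3), $U^i_0\ge0$. Write $\theta^i_k=\theta(w^i_k)$. Given $U^i_{3n}\ge0$ for all $i$, round $n$ is played as follows.

(a) *Repayment*, $k=3n$. The target is $0$. Put
$$K^i_n=2U^i_k+M_n,\qquad\varphi^i_n=\frac{1-e^{-U^i_k}}{1-e^{-K^i_n}},\qquad F^i_n=\{\theta^i_k<\varphi^i_n\},\qquad L^i_k=D^i_k\exp\{U^i_k-K^i_n1_{F^i_n}\}.$$
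Since $\theta$ is independent of the norm, $L^i_k$ is a kernel, and it gives $r^i_k$ the same law as $D^i_k$ does. It gives the *failure* $F^i_n$ probability $\pi^i_n=\varphi^i_ne^{U^i_k-K^i_n}$. Note that
$$\pi^i_n\le\varphi^i_n\le2U^i_{3n},\qquad\pi^i_n\le e^{-(K^i_n+M_n)/2}\le e^{-M_n},\qquad1-\varphi^i_n\le e^{-U^i_{3n}}.\tag{3.11}$$
We set $\Xi^i_k=B_n\sum_{j\ne i}(1_{F^j_n}-\pi^j_n)$, and call $H_n=\bigcup_jF^j_n$ the *alarm*.

(b) *Punishment*, $k=3n+1$. Here $\eta_k=\bar\eta_n1_{H_n}$, $L^i_k=D^i_k$ and $\Xi^i_k=0$.

(c) *Lottery*, $k=3n+2$. The target is $0$, $L^i_k=D^i_k$, and
$$\Xi^i_k=U^i_k\big((1-p)^{-1}1_{\{\theta^{i+1}_k>p\}}-1\big),$$
where $i+1$ is taken modulo $N$.

These definitions give
$$\begin{aligned}U^i_{3n+2}&=K^i_n1_{F^i_n}+B_n\sum_{j\ne i}(1_{F^j_n}-\pi^j_n)+s^i_{3n}+s^i_{3n+1},\\U^i_{3n+3}&=(1-p)^{-1}U^i_{3n+2}1_{\{\theta^{i+1}_{3n+2}>p\}}+s^i_{3n+2}.\end{aligned}\tag{3.12}$$
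By (3.8), (3.9) and (3.11), we have $s^i_{3n}\ge B_n\sum_j\pi^j_n$ and $s^i_{3n+1}\ge-B_n\sum_j1_{F^j_n}$. Hence all debts remain nonnegative, and
$$U^i_{3n+2}\ge(K^i_n-B_n)1_{F^i_n}.\tag{3.13}$$
Let $\alpha^i$ be the drift of $L^i$ on $[0,t_0]$, and the drift of $L^i_k$ on stage $k$.

*Step* 3 (*Admissibility and robustness*). Fix $S\subset\{1,\dots,N\}$. Let $\mathbb P^S$ be the law on $C([0,T);\mathbb R^{Nd})$ under which, on $[0,t_0]$ and in each stage, the players' increments are conditionally independent, those of $j\in S$ follow the kernels above, and the others are Brownian.

Put $\hat w^j_k=w^j_k-\eta^j_k1_{\{j\in S\}}$, and define $\hat\rho_k$ as $\rho_k$ with $\|\hat w^j_k\|$ in place of $r^j_k$. Thus $\hat\rho_k=\rho_k$ when $\eta_k=0$. Since $|\xi_k|\le|\xi_0|+C\sum_{l<k}(\|\hat w_l\|+\|\eta_l\|)$, (3.7) and the Cauchy–Schwarz inequality yield
$$\sum_k\hat\rho_k\le C\Big(1+|\xi_0|^2+\sum_{k,j}\kappa_k\|\hat w^j_k\|^2\Big).\tag{3.14}$$
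By (3.2), the right-hand side has finite conditional expectation given $\mathcal F_{t_0}$.

Let $V_n=\sum_iU^i_{3n}$ and $\Gamma_n=H_n^c\cup\{\max_j\theta^j_{3n+2}\le p\}$. By (3.8) and (3.12),
$$V_{n+1}\le2N(\hat\rho_{3n}+\hat\rho_{3n+1}+\hat\rho_{3n+2})\qquad\text{on }\Gamma_n.$$
By (3.11), $\mathbb P^S(H_{n+1}|\mathcal F_{t_{3n+3}})\le2V_{n+1}$. The Borel–Cantelli lemma, applied conditionally on $\mathcal F_{t_0}$, shows that $\Gamma_n\cap H_{n+1}$ occurs only finitely often. On the other hand, $\Gamma_n$ occurs infinitely often, since its conditional probability given $\mathcal F_{t_{3n+2}}$ is at least $p^N$. As $H_{n+1}^c\subset\Gamma_{n+1}$, we conclude that $\mathbb P^S$-a.s. there are finitely many alarms and $\sum_nV_n<\infty$.

After the last alarm, $|\log L^j_k|\le\hat\rho_k+4d\delta_k^2+V_n$ in round $n$. Therefore
$$\prod_kL^j_k\ \text{ converges in }(0,\infty),\quad\mathbb P^S\text{-a.s., for all }j\text{ and }S.$$
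For $S=\varnothing$, this says that $\mathcal E_{0,t_k}(\alpha^j)$ has a positive limit $\mathbb W$-a.s. Hence $\int_0^T|\alpha^j|^2dt<\infty$, $\mathbb W$-a.s., and $\alpha^j$ is a strategy.

For general $S$, the density process of $\mathbb P^S$ with respect to $\mathbb W$ has a finite limit $\mathbb P^S$-a.s. This implies that $\mathbb P^S\ll\mathbb W$, with that limit as density ([9], Theorem 4.3.5). In particular, $\alpha$ and all the profiles $(0,\alpha^{-i})$ are admissible.

*Step* 4 (*Deviations of finite cost rarely raise alarms*). Fix $i$ and an admissible profile $(\beta,\alpha^{-i})$ with $J_i(\beta,\alpha^{-i})<\infty$. Denote its law by $\mathbb Q$. Since $\mathbb Q\sim\mathbb W$, there are finitely many alarms, and we may define
$$\hat\omega=\omega-\sum_n1_{H_n}\bar\eta_n^{-i},\qquad R=\sum_n1_{H_n}h^i_n.$$
We have $E^{\mathbb Q}\|\hat\omega\|^2<\infty$. For the $i$th block this holds because $\beta$ has finite expected energy. For the other blocks it follows from Lemma 2.4(i), the boundedness of $L^j$, and $E^{\mathbb Q}(r^j_k)^2\le4d\delta_k^4$.

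If $n$ is the last alarm, then (3.6) gives
$$[X-e^{\cdot A}x_0-\Lambda\hat\omega]_i=\Big[\sum_l1_{H_l}\Lambda\bar\eta_l^{-i}\Big]_i\ge\frac{h^i_n}2\ge\frac R3.$$
Since $E^{\mathbb Q}[X]_i^2<\infty$, we obtain
$$\sum_n4^n\,\mathbb Q(H_n)\le E^{\mathbb Q}R^2<\infty.\tag{3.15}$$
Moreover,
$$\xi_k=e^{TA}x_0+\Lambda(\hat\omega_{\cdot\wedge t_k})(T)+\sum_{3n+1<k}1_{H_n}\Lambda\bar\eta_n^{-i}(T).$$
Together with (3.7), this shows that $\sup_k\psi^i_k\le C(1+|x_0|^2+\|\hat\omega\|^2+R^2)$. Since $\xi_k\to X_T$, dominated convergence yields
$$E^{\mathbb Q}\psi^i_k\to E^{\mathbb Q}g_i(X_T).\tag{3.16}$$

*Step* 5 (*The debt cannot be postponed forever*). We claim that
$$E^{\mathbb Q}U^i_{3n}\to0.\tag{3.17}$$
The debt after a failure is much larger than $4^n$, so (3.15) does not apply directly, and we truncate. Fix $b\ge1$, and set
$$b_n=4^nb,\qquad u_n=E^{\mathbb Q}\{U^i_{3n}\wedge b_n\},\qquad\Phi_n=\big((K^i_n-B_n)\wedge2b_n\big)1_{F^i_n}.$$
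By (3.9) and (3.11), integration in $w^i_{3n}$ gives
$$\int e^{-\Phi_n}d\mathbb W\le e^{-U^i_{3n}}+e^{B_n-K^i_n}+e^{-2b_n}\le e^{-(U^i_{3n}\wedge b_n)}\big(1+\delta_{3n}+e^{-4^n}\big).$$
Hence Lemma 2.4(ii) yields
$$u_n\le E^{\mathbb Q}\Phi_n+\varepsilon_n,\qquad\varepsilon_n:=\frac12E^{\mathbb Q}\int_{t_{3n}}^{t_{3n+1}}|\beta|^2dt+\delta_{3n}+e^{-4^n}.$$
The $\varepsilon_n$ are summable and do not depend on $b$. Since $E^{\mathbb Q}\Phi_n\le2b_n\mathbb Q(H_n)$, (3.15) shows that $u_n\to0$.

Next, $\theta^{i+1}_{3n+2}$ is conditionally uniform under $\mathbb Q$, by Lemma 2.4(i). From (3.12), (3.13) and $p\le\frac12$ we get
$$u_{n+1}\ge E^{\mathbb Q}\{U^i_{3n+2}\wedge4(1-p)b_n\}\ge E^{\mathbb Q}\Phi_n.$$
Thus $u_n\le u_{n+1}+\varepsilon_n$, and so $u_n\le\sum_{l\ge n}\varepsilon_l$. Letting $b\to\infty$ proves (3.17).

*Step* 6 (*The equilibrium property*). By Lemma 2.4(i), $\Psi^i_k$ has conditional mean zero under $\mathbb Q$. Applying Lemma 2.4(ii) with $\Phi=-\log L^i_k$ in (3.10), we find
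$$Y^i_k\le E^{\mathbb Q}\Big\{\int_{t_k}^{t_{k+1}}\Big(\frac12|\beta|^2+f_i\Big)dt+Y^i_{k+1}\,\Big|\,\mathcal F_{t_k}\Big\}.\tag{3.18}$$
The same argument applies on $[0,t_0]$. All the terms inside the expectations are nonnegative, so iteration gives
$$y_i\le E^{\mathbb Q}\Big\{\int_0^{t_{3n}}\Big(\frac12|\beta|^2+f_i\Big)dt+\psi^i_{3n}+U^i_{3n}\Big\}.$$
By (3.16) and (3.17), $y_i\le J_i(\beta,\alpha^{-i})$. This is trivially true for deviations of infinite cost as well.

For $\beta=\alpha^i$, (2.1) shows directly that (3.18), and its analogue on $[0,t_0]$, hold with equality. Since $Y^i_k\ge g_i(\xi_k)$, Fatou's lemma gives $J_i(\alpha)\le y_i$. Hence $\alpha$ is an equilibrium and $J_i(\alpha)=y_i$. It is robust by Step 3.

*Step* 7 (*Moments*). We now work under $\mathbb P^\alpha$. Put
$$\Sigma_1=\sum_k\kappa_kr_k^2,\qquad\Sigma_2=\sum_{n,j}K^j_n1_{F^j_n}.$$
By (3.9), $\sum_{n,j}B_n1_{F^j_n}\le p\Sigma_2$. Also $\Xi^i_{3n+2}\le2pU^i_{3n+2}$, while (3.8), (3.12) and (3.14) give
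$$\sum_nU^i_{3n+2}\le3\Sigma_2+C(1+|\xi_0|^2+\Sigma_1).$$
Summing (3.10), and using $Y^i_k\ge0$ and $f_i\ge0$, we obtain
$$\log\mathcal E_{0,T}(\alpha)\le\sum_i(y_i+\Psi^i)+C_1\big(1+\Sigma_1+p\Sigma_2+p|\xi_0|^2\big),\tag{3.19}$$
where $C_1\ge1$ does not depend on $p$ or $\delta$. We fix $p=1/(4qC_1)$.

By (3.9) and (3.11),
$$E^\alpha\{\exp(\tfrac12K^j_n1_{F^j_n})|\mathcal F_{t_{3n}}\}\le1+e^{-M_n/2}\le1+\delta_{3n}.$$
By stochastic domination and Brownian scaling, if $\delta^*$ is small then
$$E^\alpha\{\exp(2qC_1\kappa_k(r^j_k)^2)|\mathcal F_{t_k}\}\le E\exp\{2qC_1\delta_k^2\|\tilde W\|^2\}\le1+\delta_k,$$
where $\tilde W$ is a $d$-dimensional Brownian motion on $[0,1]$. The players' increments are conditionally independent. Hence $e^{\Sigma_2/2}$ and $e^{2qC_1\Sigma_1}$ have bounded conditional expectations given $\mathcal F_{t_0}$. The first assertion in (3.5) now follows from (3.19), the conditional Cauchy–Schwarz inequality and (3.4).

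Finally, $\mathbb P^\alpha(\bigcup_nH_n)\le\sum_nNe^{-M_n}\le\delta$. If there is no alarm, then $\sup_{t\ge t_0}|\omega_t-\omega_{t_0}|\le\sum_kr_k$, and $E^\alpha\sum_kr_k\le C\delta^2$. Markov's inequality gives the second assertion. □

**4. The folk theorem.** We return to general $\sigma>0$. For a deterministic control $a\in L^2([0,T];\mathbb R^{Nd})$, let $\gamma^a$ solve $\dot\gamma=A\gamma+a$, $\gamma_0=x_0$, and put
$$c_i(a)=\frac12\int_0^T|a^i_t|^2dt+[\gamma^a]_i^2.$$

THEOREM 4.1. *Assume* (H). *Let $0<\lambda<1/8$, $a\in L^2$ and $\varepsilon>0$. There is a constant $K$, independent of $\sigma$, with the following property. Whenever*
$$y_i\ge c_i(a)+\varepsilon+K\sigma^2,\qquad1\le i\le N,$$
*there is a robust equilibrium $\alpha$ with $J_i(\alpha)=y_i$ for all $i$, and*
$$E^\alpha\exp\Big\{\frac\lambda{\sigma^2}\int_0^T|\alpha_t|^2dt\Big\}<\infty,\qquad\mathbb P^\alpha\{\|X-\gamma^a\|>\varepsilon(1+\sigma)\}\le\varepsilon.\tag{4.1}$$

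PROOF. Both $c_i(a)$ and $\gamma^a$ are continuous in $a$, so we may assume $a\in C_c^\infty((0,T))$. Write $\gamma=\gamma^a$ and $\eta=\sigma^{-1}\int_0^\cdot a\,dt$. We pass to the rescaled game with unit noise. There $X=\sigma^{-1}\gamma+\Lambda(\omega-\eta)$, and the desired costs are $\sigma^{-2}y_i$.

Let $q=1\vee\frac{4\lambda}{1-8\lambda}$. Take $\delta\le\delta^*$ so small that $a$ is supported in $(0,t_0)$ and $\delta|\gamma_T|^2\le\varepsilon/2$. Let $L^j$ be the kernel (3.1) on $[0,t_0]$, with target $\eta^j$ and a parameter $\kappa$ to be chosen. Let $r^j,z,m$ be the associated quantities, and $r^2=\sum_j(r^j)^2$. Then
$$\sup_{t\le t_0}|X_t-\sigma^{-1}\gamma_t|+|\xi_0-\sigma^{-1}\gamma_T|\le Cr.$$
By (3.2) and Young's inequality, there is $\kappa'>0$, independent of $\sigma$ and $\kappa$, such that
$$\int_0^{t_0}f_i\,dt+g_i(\xi_0)+\delta(1+|\xi_0|^2)+\log L^i\le\frac{c_i(a)+\varepsilon}{\sigma^2}+1+\kappa'r^2-\kappa(r^i)^2-\log z.$$
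Set $\Psi^i=\kappa'\sum_{j\ne i}((r^j)^2-m)$ and $K=1-\log z+N\kappa'm$. If $\kappa\ge\kappa'$, then (3.3) holds for the costs $\sigma^{-2}y_i$.

The exponent in (3.4) is at most a constant plus $(qN\kappa'+C)r^2$. Hence (3.4) holds once $\kappa\ge qN\kappa'+C$. The zero path is in the support of $\mathbb W$, so by enlarging $\kappa$ we can also make the probability of $\{r>\delta\}$ at most $\delta$. None of these choices depends on $\sigma$.

Theorem 3.1 now gives a robust equilibrium with the required costs, under which $\|\omega-\eta\|\le2\delta$ with probability at least $1-C\delta$. For small $\delta$ this implies the second assertion in (4.1).

For the first, write $L=\mathcal E_{0,T}(\alpha)$ and $\Theta=\int_0^T|\alpha|^2dt$ in the rescaled game. Then
$$L^{-1/2}e^{\Theta/8}=\exp\Big\{-\frac12\int_0^T\alpha\cdot dW-\frac\Theta8\Big\}$$
has $\mathbb P^\alpha$-mean at most one. By Hölder's inequality and (3.5),
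$$E^\alpha e^{\lambda\Theta}=E^\alpha\{(L^{-1/2}e^{\Theta/8})^{8\lambda}L^{4\lambda}\}\le\big(E^\alpha L^{4\lambda/(1-8\lambda)}\big)^{1-8\lambda}<\infty.\qquad\square$$

The paths $\gamma^a$ are dense among the continuous paths issued from $x_0$. Thus, at any fixed noise level, every such path is approximately an equilibrium outcome. To describe the costs, let $\mathcal V_\lambda(\sigma)$ be the set of cost vectors of robust equilibria in $\mathcal A_\lambda$, and define the feasible set
$$\mathcal U=\{y\in\mathbb R^N:\ \text{there is }a\in L^2\text{ with }y_i\ge c_i(a)\text{ for all }i\}.$$

COROLLARY 4.2. *Let $0<\lambda<1/8$.*

(i) *For each $\sigma>0$, the set $\mathcal V_\lambda(\sigma)$ has nonempty interior if and only if* (H) *holds.*

(ii) *We always have $\mathcal V_\lambda(\sigma)\subset\mathcal U$. Under* (H), *every interior point of $\mathcal U$ belongs to $\mathcal V_\lambda(\sigma)$ for all sufficiently small $\sigma$.*

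PROOF. The inclusion in (ii) is Jensen's inequality with $a_t=E^\alpha\alpha_t$. The assertions made under (H) follow from Theorem 4.1.

Suppose that (H) fails for player $i$. Since $Q_i,G_i\ge0$, both matrices annihilate $e^{tA}\Pi_j$ for $j\ne i$. Hence $[X]_i=[e^{\cdot A}x_0+\sigma\Lambda\omega^i]_i$, and player $i$ faces a standard LQ control problem that does not involve the others. Its value is a lower bound for $J_i$. The value is approached by using the optimal feedback until its energy reaches a large constant, and zero afterwards. These deviations are available in a robust equilibrium. So $J_i$ is the same in all robust equilibria. □

**5. Uniqueness.** In this section neither (H) nor robustness is needed. Consider the Riccati system
$$\dot P_i+\bar A^{\top}P_i+P_i\bar A+P_i\Pi_iP_i+Q_i=0,\qquad P_i(T)=G_i,\qquad\bar A=A-\sum_j\Pi_jP_j.\tag{5.1}$$
It has a solution on a maximal interval $(T^*,T]$, with $T^*\ge-\infty$. By variation of constants, each $P_i$ is symmetric and nonnegative definite. The *linear feedback* is $\bar\alpha^i_t=-\Pi_iP_i(t)X_t$. For $\sigma=1$, put
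$$v_i(t,x)=\frac12x\cdot P_i(t)x+\frac12\int_t^T\operatorname{tr}P_i(s)\,ds.$$
Under any admissible profile $\alpha$, Itô's formula gives
$$dv_i(t,X_t)=\Big(-f_i(X_t)-\frac12|\bar\alpha^i_t|^2+(\alpha_t-\bar\alpha_t)\cdot P_iX_t\Big)dt+P_iX_t\cdot dW_t.\tag{5.2}$$

We first record the usual first-order condition. Let $\alpha$ be an equilibrium, and let $Y^i_t$ be the conditional expectation of the cost incurred by player $i$ after time $t$. Martingale representation is preserved by an equivalent change of measure, so
$$dY^i_t=-\Big(\frac12|\alpha^i_t|^2+f_i(X_t)\Big)dt+Z^i_t\cdot dW_t,\qquad Y^i_T=g_i(X_T).\tag{5.3}$$

LEMMA 5.1. *Let $\sigma=1$. In any equilibrium, $\alpha^i=-\Pi_iZ^i$, $dt\times d\mathbb P^\alpha$-a.e.*

PROOF. Let $\tau$ be the first time at which $\int_0^t(|\alpha^i|^2+|Z^i|^2)ds$ reaches $n$, or $T$ if there is no such time. Put $\phi=-(\alpha^i+\Pi_iZ^i)1_{[0,\tau]}$ and $\beta=\alpha^i+\phi$. By Novikov's criterion under $\mathbb P^\alpha$, the profile $(\beta,\alpha^{-i})$ is admissible. Its law $\mathbb Q$ has the same conditional law given $\mathcal F_\tau$ as $\mathbb P^\alpha$. By (5.3),
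$$J_i(\beta,\alpha^{-i})-J_i(\alpha)=E^{\mathbb Q}\int_0^\tau\Big(\frac12|\beta|^2-\frac12|\alpha^i|^2+\phi\cdot Z^i\Big)dt=-\frac12E^{\mathbb Q}\int_0^\tau|\phi|^2dt.$$
Hence $\phi=0$. Now let $n\to\infty$. □

THEOREM 5.2. *Let $\lambda>1/8$. There is an equilibrium in $\mathcal A_\lambda$ if and only if* (5.1) *has a solution on $[0,T]$. In that case the linear feedback is the only equilibrium in $\mathcal A_\lambda$.*

PROOF. Suppose $T^*<0$. Then $\bar\alpha$ has linear growth, so it belongs to $\mathcal A_\lambda$. Under a deviation $\beta$ of finite cost, Gronwall's inequality gives $E\|X\|^2<\infty$, and (5.2) yields
$$J_i(\beta,\bar\alpha^{-i})=v_i(0,x_0)+\frac12E\int_0^T|\beta-\bar\alpha^i|^2dt.$$
Thus $\bar\alpha$ is an equilibrium.

Conversely, let $\alpha\in\mathcal A_\lambda$ be an equilibrium. We work under $\mathbb P^\alpha$ on an interval $[T_1,T]$, where $T_1\ge0$ and $T_1>T^*$. Constants may now depend on $T_1$ and $\lambda$.

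*Step* 1. Put $V^i=Y^i-v_i(\cdot,X)$, $\zeta^i=Z^i-P_iX$ and $e=\bar\alpha-\alpha$. By Lemma 5.1, $e^i=\Pi_i\zeta^i$. Subtracting (5.2) from (5.3), we get
$$dV^i=\Big(-\frac12|e^i|^2+\sum_{j\ne i}e^j\cdot P_iX\Big)dt+\zeta^i\cdot dW,\qquad V^i_T=0.\tag{5.4}$$
By Hölder's inequality, $\Theta=\int_0^T|\alpha|^2dt$ has some finite exponential moment. So does $\|X\|^2\le C(1+\Theta+\|W\|^2)$. Doob's inequality then shows that $\sup_{[T_1,T]}|V|$ has moments of all orders.

*Step* 2. We construct a Lyapunov function. Fix $\varrho>1$ with $\varrho^3/8<\lambda$. For an even integer $\nu\ge4$ and $\epsilon>0$, define on $\mathbb R^N$
$$F(u)=\sum_iu_i^\nu+\epsilon|u|^\nu,\qquad H_i(u)=\nu(\nu-1)u_i^{\nu-2}+\epsilon\nu|u|^{\nu-2}.$$
Then $D^2F\ge\operatorname{diag}(H_1,\dots,H_N)$. For $u\ne0$, the Cauchy–Schwarz inequality gives
$$\sum_i\frac{(\partial_iF)^2}{H_i}\le\frac\nu{\nu-1}\sum_iu_i^\nu+\epsilon\nu|u|^\nu\le\Big(\frac\nu{\nu-1}+\epsilon\nu N^{\nu/2}\Big)F\le\varrho F,$$
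provided we take first $\nu$ large and then $\epsilon$ small. Also,
$$\frac12|\partial_iF|\le\frac{H_i}{2\varrho}+\frac{\varrho(\partial_iF)^2}{8H_i}.$$
Since $|\zeta^i|\ge|e^i|$, (5.4) shows that the drift of $F(V)$ is at least
$$\begin{aligned}&\frac12\sum_i(H_i-|\partial_iF|)|e^i|^2-C|V|^{\nu-1}|X||e|\\&\qquad\ge\frac{(1-\varrho^{-1})\epsilon\nu}2|V|^{\nu-2}|e|^2-\frac{\varrho^2}8F|e|^2-C|V|^{\nu-1}|X||e|\\&\qquad\ge-\Big(\frac{\varrho^3}8|\alpha|^2+C_2|X|^2\Big)F.\end{aligned}$$
The last line uses Young's inequality and $|e|^2\le\varrho|\alpha|^2+C|X|^2$. When $V=0$ the bound is trivial. Consequently, for each $s\ge T_1$,
$$F(V_t)\exp\Big\{\int_s^t\Big(\frac{\varrho^3}8|\alpha|^2+C_2|X|^2\Big)du\Big\},\qquad t\ge s,\tag{5.5}$$
is a nonnegative local submartingale.

*Step* 3. Let $[s,s']\subset[T_1,T]$ lie in one interval of the partition of Definition 2.3. Recall that $\varrho^3/8<\lambda$. By Step 1 and Hölder's inequality, the supremum of (5.5) over $[s,s']$ is integrable, provided $s'-s$ is below a fixed positive number. Then (5.5) is a submartingale on $[s,s']$, and $V_{s'}=0$ implies $V=0$ on $[s,s']$. Finitely many backward steps give $V=0$ on $[T_1,T]$. Hence $\zeta=0$ and $\alpha=\bar\alpha$ on this interval.

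It remains to exclude $T^*\ge0$. In that case, for every $t>T^*$,
$$\frac12\int_t^T\operatorname{tr}P_i\,ds\le E^\alpha v_i(t,X_t)=E^\alpha Y^i_t\le J_i(\alpha).$$
Thus $P=(P_1,\dots,P_N)$ is integrable on $(T^*,T]$. Since $|\dot P|\le C(1+|P|)^2$, the function $\log(1+|P|)$ is bounded there, contradicting maximality. So $T^*<0$, and we may take $T_1=0$. □

REMARK 5.3. The constant can be read off from (5.4). Suppose that the coupling term is absent and $\zeta^i=e^i$. Then $V^i$ is a Brownian motion with drift $-1/2$, run with the clock $\int|e^i|^2dt$. The time it needs to fall to zero from a positive level has exponential moments exactly up to order $1/8$. Theorems 4.1 and 5.2 show that the interaction between the players does not move this threshold.

We close with three games to which both theorems apply.

EXAMPLE 1 (A prisoner's dilemma). Let $N=2$, $d=T=1$, $A=Q_i=0$, $x_0=(1,1)$, $g_1(x)=\frac12|x^2|^2$ and $g_2(x)=\frac12|x^1|^2$. Each player's effort benefits only the other. The linear feedback is $\bar\alpha=0$, and it costs each player $(1+\sigma^2)/2$. It is the only equilibrium in $\mathcal A_\lambda$ for $\lambda>1/8$. The control $a=(-\frac12,-\frac12)$ has $c_i(a)=\frac14$. Hence, for $\lambda<1/8$, any pair of costs exceeding $\frac14$ is attained by a robust equilibrium in $\mathcal A_\lambda$ when $\sigma$ is small.

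EXAMPLE 2 (Systemic risk). In the model of Carmona, Fouque and Sun [8] without common noise, the running cost is
$$\tfrac12|\alpha^i|^2-q\alpha^i(\bar x-x^i)+\tfrac\epsilon2(\bar x-x^i)^2,\qquad q^2\le\epsilon,$$
where $\bar x$ is the empirical mean. The terminal cost is $\frac c2(\bar x-x^i)^2$, with $c>0$. Taking $\alpha^i-q(\bar X-X^i)$ as the control puts the game in our form, and (H) holds with $l=0$.

EXAMPLE 3 (Games on graphs). In the model of Lacker and Soret [13], $A=Q_i=0$, and $g_i$ is a positive multiple of the squared distance from $x^i$ to the average of its neighbors. Assumption (H) holds exactly when the graph has no isolated vertex.

## REFERENCES

[1] ABREU, D., PEARCE, D. and STACCHETTI, E. (1990). Toward a theory of discounted repeated games with imperfect monitoring. *Econometrica* **58** 1041–1063.

[2] BAŞAR, T. (1976). On the uniqueness of the Nash solution in linear-quadratic differential games. *Internat. J. Game Theory* **5** 65–90.

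[3] BAŞAR, T. (1977). Informationally nonunique equilibrium solutions in differential games. *SIAM J. Control Optim.* **15** 636–660.

[4] BAŞAR, T. and OLSDER, G. J. (1999). *Dynamic Noncooperative Game Theory*, 2nd ed. SIAM, Philadelphia.

[5] BERNHEIM, B. D. and DASGUPTA, A. (1995). Repeated games with asymptotically finite horizons. *J. Econom. Theory* **67** 129–152.

[6] BOUÉ, M. and DUPUIS, P. (1998). A variational representation for certain functionals of Brownian motion. *Ann. Probab.* **26** 1641–1659.

[7] CARMONA, R. and DELARUE, F. (2018). *Probabilistic Theory of Mean Field Games with Applications II*. Springer, Cham.

[8] CARMONA, R., FOUQUE, J.-P. and SUN, L.-H. (2015). Mean field games and systemic risk. *Commun. Math. Sci.* **13** 911–933.

[9] DURRETT, R. (2019). *Probability: Theory and Examples*, 5th ed. Cambridge Univ. Press.

[10] FÖLLMER, H. (1985). An entropy approach to the time reversal of diffusion processes. In *Stochastic Differential Systems. Lecture Notes in Control and Inform. Sci.* **69** 156–163. Springer, Berlin.

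[11] FREI, C. (2014). Splitting multidimensional BSDEs and finding local equilibria. *Stochastic Process. Appl.* **124** 2654–2671.

[12] KARATZAS, I. and SHREVE, S. E. (1991). *Brownian Motion and Stochastic Calculus*, 2nd ed. Springer, New York.

[13] LACKER, D. and SORET, A. (2022). A case study on stochastic games on large graphs in mean field and sparse regimes. *Math. Oper. Res.* **47** 1530–1565.

[14] MA, J. and YONG, J. (1995). Solvability of forward-backward SDEs and the nodal set of Hamilton–Jacobi–Bellman equations. *Chinese Ann. Math. Ser. B* **16** 279–298.

[15] PAPAVASSILOPOULOS, G. P. and CRUZ, J. B., JR. (1979). On the uniqueness of Nash strategies for a class of analytic differential games. *J. Optim. Theory Appl.* **27** 309–314.

[16] SANNIKOV, Y. (2007). Games with imperfectly observable actions in continuous time. *Econometrica* **75** 1285–1329.

[17] STARR, A. W. and HO, Y. C. (1969). Nonzero-sum differential games. *J. Optim. Theory Appl.* **3** 184–206.

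[18] SUN, J. and YONG, J. (2019). Linear-quadratic stochastic two-person nonzero-sum differential games: Open-loop and closed-loop Nash equilibria. *Stochastic Process. Appl.* **129** 381–418.

[19] WANG, S. (2026). Universal existence and generic uniqueness for quadratic BSDE systems in a two-player stochastic differential game. Preprint, arXiv:2609.29762.
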